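\documentclass[letterpaper,10pt]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathcal Q}
\newcommand{\TQ}{\widetilde{\mathcal Q}}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Residues and splitting of the Hodge bundle\\ on the non-varying strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Yu on the splitting and the Harder--Narasimhan filtration of the Hodge bundle over the non-varying strata of quadratic differentials. The splitting is given by Taylor coefficients in the standard coordinates at the singularities, and it is verified by the residue theorem. The proof does not use the non-varying theorem of Chen and M\"oller or the computations of linear systems behind it. It also splits the Hodge bundle on the four irregular components considered by Chen and Yu.
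\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A component of a stratum of differentials is \emph{non-varying} if all its Teichm\"uller curves have the same sum of Lyapunov exponents. Kontsevich and Zorich found this phenomenon numerically for Abelian differentials of low genus. It was proved by Chen and M\"oller \cite{CM1} using divisors on moduli spaces of curves, and by Yu and Zuo \cite{YZ}, who filtered the Hodge bundle by orders of vanishing at the zeros. The Abelian case has since been related to Gorenstein singularities \cite{CY2} and completely classified \cite{Ch}. For quadratic differentials, the hyperelliptic components are non-varying by \cite{EKZ}, and a list of further examples in genus at most four is given in \cite{CM2}.

Chen and Yu \cite{CY1} refined the results on quadratic differentials by describing the Hodge bundle itself. Let $\QQ$ be a component of $\QQ_g(d_1,\ldots,d_n)$. The Hodge bundle of the canonical double covers has an invariant part $E^+$ of rank $g$ and an anti-invariant part $E^-$ of rank $g_{\rm eff}$. On a Teichm\"uller curve, their normalized Harder--Narasimhan slopes are the \emph{Weierstrass exponents} $w_1^+\geq\cdots\geq w_g^+$ and $w_1^-\geq\cdots\geq w^-_{g_{\rm eff}}$. Put
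$$I=\{(j,k)\mid 1\leq j\leq n,\ 0<2k\leq d_j+1\},\qquad w(j,k)=\frac{2k}{d_j+2}.$$
We call $w(j,k)$ the \emph{weight} of the index $(j,k)$. All lists of numbers are taken with multiplicity. We prove the following statement, which contains \cite[Theorem 1.1]{CY1}.

\begin{theorem}\label{main}
On each of the following components, $E^+$ and $E^-$ are direct sums of line bundles, and every Teichm\"uller curve has the stated Weierstrass exponents.
\begin{itemize}
\item[(1)] Let $\QQ$ be a stratum of genus zero, one of $\QQ_1(d,-1^d)$ and $\QQ_1(d,1,-1^{d+1})$, or a component in Table~\ref{list}. These include all non-varying components of \cite{CM2} that are neither hyperelliptic nor irregular. The $w_i^+$ are the $g$ smallest of the numbers $w(j,k)$, $(j,k)\in I$. The $w_i^-$ are $1$ and the $g_{\rm eff}-1$ smallest of the numbers $1-w(j,k)$.
\item[(2)] For the four irregular components of Table~\ref{irr}, $w_1^-=1$ and the other exponents are as shown there.
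\item[(3)] Let $\QQ$ be the hyperelliptic component pulled back from $\QQ_0(e_1,e_2,-1^{e_1+e_2+4})$. With $j$ running over $1,2$, the $w_i^+$ are
$$\frac{l}{e_j+2}\qquad (0<l\leq e_j+1,\quad l\equiv e_j+1 \bmod 2),$$
and the $w_i^-$ are $1$ and
$$1-\frac{2l}{e_j+2}\qquad(0<2l\leq e_j+1).$$
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Component & $w_1^+,w_2^+,\ldots$ & $w_2^-,w_3^-,\ldots$\\ \hline
$\QQ(9,-1)^{\rm irr}$ & $8/11,\ 4/11,\ 2/11$ & $5/11,\ 1/11$\\
$\QQ(6,3,-1)^{\rm irr}$ & $3/4,\ 2/5,\ 1/4$ & $1/2,\ 1/5$\\
$\QQ(12)^{\rm irr}$ & $5/7,\ 3/7,\ 2/7,\ 1/7$ & $3/7,\ 1/7$\\
$\QQ(9,3)^{\rm irr}$ & $8/11,\ 2/5,\ 4/11,\ 2/11$ & $5/11,\ 1/5,\ 1/11$\\ \hline
\end{tabular}
\caption{The irregular components considered in \cite{CY1}}\label{irr}
\end{table}

As in \cite{CY1}, the splitting holds on a partial compactification containing the cusps of all Teichm\"uller curves. In case (2) only a partial splitting was obtained before \cite[Remark 4.4]{CY1}.

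The proof in \cite{CY1} has a separate argument for each part: direct images of thickened sections for (1), explicit filtrations for (2), and a tower of double covers for (3). Parts (1) and (2) also require the dimensions of certain linear systems on all smooth and nodal fibers, for which that paper refers to the stratum-by-stratum analysis of \cite{CM2}.

Here all three parts follow from one criterion, Proposition~\ref{split}. A quadratic differential $q$ determines a local coordinate up to scale at each singularity. Each Taylor coefficient of a one-form in this coordinate is therefore a map from $E^+$ to a line bundle, and it suffices to find $g$ coefficients that determine the form. If they all vanish on a form $\alpha\neq 0$, then the function $\alpha^2/q$ has very few poles. The residue theorem (Lemma~\ref{poles}) exploits this on smooth and nodal curves alike. Two further short arguments deal with the strata that have a second component on which such an $\alpha$ does exist.

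From \cite{CM2} we take only the description of the components and the two general facts (F1) and (F2) below. The sums of the Lyapunov exponents of $E^\pm$ are the normalized degrees $\sum w_i^\pm$ \cite{EKZ}, so we recover the following result.

\begin{corollary}[\cite{CM2,EKZ}]
The components in Theorem~\ref{main} are non-varying.
\end{corollary}

Several ingredients come from earlier work. The coordinates are classical \cite{St,BCGGM}. Studying the Hodge bundle through jets at the zeros is the idea of \cite{YZ} and \cite[Appendix A]{CM2}, and Proposition~\ref{split} extends the splitting criterion of \cite[Proposition 3.2]{CY1}. Lemma~\ref{cubic} concerns the invariant found in \cite{CM2}; its proof is a cubic analogue of Mumford's argument for theta characteristics \cite{Mu}. The idea of carrying a hyperelliptic involution from a boundary point into the stratum goes back to \cite{CM1,CM2}.

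\section{Quadratic differentials and their degenerations}\label{sec:setup}

We consider quadratic differentials $(Y,q)$ up to scale that are not global squares. As in \cite{CY1}, the singularities $p_1,\ldots,p_n$ are labelled. Let $\TQ$ be obtained from $\QQ$ by adding the limits in which $(Y,p_1,\ldots,p_n)$ is a stable pointed curve and $q$ is a meromorphic section of $\omega_Y^2$ with divisor exactly $\sum d_jp_j$. Thus $q$ generates $\omega_Y^2$ at every node. We call such a pair $(Y,q)$, smooth or not, a \emph{fiber}. The following facts hold for all strata.
\begin{itemize}
\item[(F1)] This partial compactification of a stratum is smooth, with local coordinates given by periods and one plumbing parameter for each node \cite[Proposition 2.1]{CM2}. Hence the fibers with two or more nodes have codimension at least two, and plumbing the nodes of a fiber of $\TQ$ gives a point of the same component $\QQ$.
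\item[(F2)] The closure $C$ of a Teichm\"uller curve in $\TQ$ is complete, and the tautological bundle has positive degree on $C$ \cite[Proposition 4.2, Corollary 4.5]{CM2}.
\end{itemize}

The canonical double cover $X\to Y$, on which $q=\omega^2$, is branched exactly at the $p_j$ of odd order. It is connected for every fiber, being a limit of connected curves. We regard $\TQ$ as the orbifold of these covers and write $\LL$ for the line bundle spanned by $\omega$. The Weierstrass exponents of $C$ are the Harder--Narasimhan slopes of $E^\pm|_C$, repeated according to rank and divided by $\deg\LL|_C$.

The fiber of $E^+$ is $H^0(\omega_Y)$, and its elements will be called \emph{forms}. If $\eta$ lies in the fiber of $E^-$, then $\eta/\omega$ is invariant. It is thus a function on $Y$ with poles bounded by $\sum k_jp_j$, where $k_j=\lceil d_j/2\rceil$. By Riemann--Hurwitz,
\begin{equation}\label{count}
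|I|=\sum k_j=g+g_{\rm eff}-1 .
\end{equation}
On every fiber, a meromorphic section of $\omega_Y$ that is regular at the nodes has residues adding up to zero. In particular:
\begin{itemize}
\item[(R)] Such a section cannot have a simple pole as its only pole.
\end{itemize}

Finally, set
$$m_j=\lceil d_j/3\rceil,\qquad M=\sum m_jp_j,\qquad V=H^0(\omega_Y(-M)).$$
Thus $V$ consists of the forms $\alpha$ for which $\alpha^3/q$ has no pole. For the exceptional signatures, listed in row (d) of Table~\ref{list}, $M$ is one third of the divisor of zeros of $q$ and has degree $g$. The \emph{regular} and \emph{irregular} components are those whose smooth fibers have $h^0(M)=1$ and $h^0(M)=2$ respectively \cite[Theorems 1.1 and 1.2]{CM2}. By Riemann--Roch this means $\dim V=0$ and $\dim V=1$.

\section{Splitting and residues}

\subsection{The splitting criterion}

Work locally on $\TQ$. A relative coordinate $z$ centered at $p_j$ is \emph{standard} if, on each fiber, $q$ is a constant multiple of $z^{d_j}dz^2$. In any relative coordinate $x$ centered at $p_j$, termwise integration gives $\int_0^x\sqrt q=x^{(d_j+2)/2}H$ with $H$ a unit, and $z=xH^{2/(d_j+2)}$ is standard. Conversely, if $z$ is standard then $z^{(d_j+2)/2}$ is proportional to this integral. So $z$ is unique up to a factor that is constant on each fiber. If $x$ is algebraic and we normalize $z=x+O(x^2)$, the Taylor coefficients of $z$ are regular functions on the base, so the maps below are algebraic.

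Let $\psi_j$ be the cotangent line bundle at $p_j$. For $\alpha\in E^+$ and $\eta\in E^-$, expand
$$\alpha=\sum_{k\geq1}c_{j,k}(\alpha)\,z^{k-1}dz,\qquad \frac{\eta}{\omega}=\sum_{k\leq k_j}b_{j,k}(\eta)\,z^{-k}.$$
The tensors $c_{j,k}(\alpha)(dz)^k$ and $b_{j,k}(\eta)\,\omega\otimes(dz)^{-k}$ do not change when $z$ or $\omega$ is rescaled. Hence they define maps of vector bundles on all of $\TQ$,
$$c_{j,k}\colon E^+\to\psi_j^k,\qquad b_{j,k}\colon E^-\to\LL\otimes\psi_j^{-k}.$$

We say that $J\subset I$ \emph{kills} a form $\alpha$ if $c_{j,k}(\alpha)=0$ for all $(j,k)\in J$. We call $J$ \emph{determining} if $|J|=g$ and $J$ kills no nonzero form on any fiber.

\begin{proposition}\label{split}
If $J$ is determining, then on $\TQ$
$$E^+\cong\bigoplus_{(j,k)\in J}\psi_j^k,\qquad E^-\cong\LL\oplus\bigoplus_{(j,k)\in I\setminus J}\LL\otimes\psi_j^{-k}.$$
On every Teichm\"uller curve, the $w_i^+$ are the weights of the indices in $J$, and the $w_i^-$ are $1$ and the numbers $1-w(j,k)$ for $(j,k)\in I\setminus J$.
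\end{proposition}

\begin{proof}
The first map is $(c_{j,k})_{J}$, and the second is $b_{1,0}$ together with $(b_{j,k})_{I\setminus J}$. By \eqref{count} both are maps between bundles of equal rank, so it suffices to show that they are injective on every fiber. For the first map this is the hypothesis.

Let $\eta$ be in the kernel of the second map. The residue theorem for $(\eta/\omega)\alpha$ gives
$$\sum_{(j,k)\in J}b_{j,k}(\eta)\,c_{j,k}(\alpha)=0\qquad\text{for every form }\alpha.$$
The first map is surjective, so $b_{j,k}(\eta)=0$ for $(j,k)\in J$ as well. Then $\eta/\omega$ has no pole, and it equals the constant $b_{1,0}(\eta)=0$.

The leading coefficient of $q$ at $p_j$ gives $\LL^2\cong\psi_j^{d_j+2}$. On a Teichm\"uller curve we therefore have $\deg\psi_j^k=w(j,k)\deg\LL$. The last claim follows, since the Harder--Narasimhan slopes of a direct sum of line bundles are the degrees of the summands.
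\end{proof}

\begin{remark}
In the arXiv version of \cite{CY1}, the splitting is deduced from Lemma 2.1 there, which splits jet bundles along a section of an arbitrary family of curves. That lemma needs an additional hypothesis. For example, the bundle of first-order jets of $\OO(1)$ on $\mathbb P^1$ is trivial, while its graded pieces are $\OO(1)$ and $\OO(-1)$. On a stratum, the standard coordinates supply the required splitting.
\end{remark}

\begin{lemma}\label{node}
If $|J|=g$ and $J$ is not determining, then $J$ kills a nonzero form on a fiber with at most one node. Such a fiber is either irreducible, or a union of two smooth curves $Y_1,Y_2$ with
\begin{equation}\label{sum}
\sum_{p_j\in Y_i}d_j=4g(Y_i)-2\qquad(i=1,2).
\end{equation}
\end{lemma}

\begin{proof}
The determinant of $(c_{j,k})_J$ is a section of a line bundle on $\TQ$. Its zero locus is nonempty and so has codimension at most one. Now apply (F1). Equation \eqref{sum} holds because $q|_{Y_i}$ has a double pole at the node.
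\end{proof}

\subsection{Two residue lemmas}

For a form $\alpha\neq0$ on a fiber, we write throughout
$$t=\alpha^2/q.$$
This function is regular away from the $p_j$, including at the nodes, and $\ord_{p_j}t=2\ord_{p_j}\alpha-d_j$. Poles are counted with multiplicity.

\begin{lemma}\label{poles}
The function $t$ has at least two poles. If it has exactly two, then it has either a double pole at a point $p_j$ with $d_j\equiv2\pmod 4$, or simple poles at two points $p_i,p_j$ with $d_i=d_j$.
\end{lemma}

\begin{proof}
If $t$ has no pole, it is a nonzero constant. Then $q$ is a square and $X$ is disconnected, which is false. The other excluded cases are the following.
\begin{itemize}
\item The polar divisor is $p_j$, or it is $p_i+p_j$ with $d_j<d_i$. Then $\alpha$ has order $(d_j-1)/2$ at $p_j$, and larger order at the other pole if there is one. Put $k=(d_j+1)/2$.
\item The polar divisor is $2p_j$ with $4\mid d_j$. Then $\alpha$ has order $d_j/2-1$ at $p_j$. Put $k=d_j/4$.
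\end{itemize}
In both cases $t^k\alpha$ has a simple pole at $p_j$ and no other pole, contrary to (R).
\end{proof}

The next lemma is needed only for the boundary of the regular components.

\begin{lemma}\label{cubic}
If $\deg M=g$, then $\dim V$ is constant on $\TQ$.
\end{lemma}

\begin{proof}
It suffices to consider a family over a small disc with coordinate $s$. Let $r=\dim V$ at $s=0$. By a \emph{local form} we mean a holomorphic relative one-form defined near the points $p_j$. The cubic expression
$$F(\alpha)=\sum_j\Res_{p_j}\frac{\alpha^3}{q}$$
is zero on local forms that vanish on $M$. By the residue theorem it is also zero on global forms.

The space $V$ is the kernel of the $g\times g$ matrix $(c_{j,k})_{k\leq m_j}$. Holomorphic row and column operations bring this matrix to the form $\operatorname{diag}(T,\mathrm{Id}_{g-r})$ with $T(0)=0$. We must show that $T=0$. The first $r$ basis vectors of the source give global forms $\alpha_v$ depending linearly on $v\in\mathbb C^r$. Lift the first $r$ basis vectors of the target to local forms $\epsilon_1,\ldots,\epsilon_r$. Then $\beta_v=\alpha_v-\sum_i(Tv)_i\epsilon_i$ vanishes on $M$, and so
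\begin{equation}\label{syz}
0=F(\alpha_v)-F(\beta_v)=\sum_{i=1}^r(Tv)_i\,P_i(s,v),\qquad
P_i=\sum_j\Res_{p_j}\frac{\epsilon_i(\alpha_v^2+\alpha_v\beta_v+\beta_v^2)}{q}.
\end{equation}

Take $s=0$ and $v\neq0$. Then $\beta_v=\alpha_v$ is a nonzero element of $V$, and $P_i(0,v)=3\ell(\epsilon_i)$, where $\ell(\epsilon)=\sum_j\Res_{p_j}(\epsilon\,\alpha_v^2/q)$. The functional $\ell$ on local forms is nonzero, because $\alpha_v^2/q$ has a pole by Lemma~\ref{poles}. It is zero on global forms and on local forms vanishing on $M$. These two spaces and the $\epsilon_i$ together span all local forms, so some $P_i(0,v)$ is nonzero.

Thus the $r$ quadratic forms $P_i(0,\cdot)$ on $\mathbb C^r$ have no common zero except the origin, and so they are a regular sequence. Their relations are then generated by the Koszul relations $P_iP_l-P_lP_i=0$, whose coefficients are quadratic. If $T\neq0$, dividing \eqref{syz} by the largest power of $s$ that divides $T$ and setting $s=0$ gives a nonzero relation with linear coefficients. Hence $T=0$.
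\end{proof}

\section{Non-varying strata in low genus}

By Proposition~\ref{split}, it remains to find a determining set in each case. For Theorem~\ref{main}~(1) it must consist of $g$ indices of smallest weight.

\subsection{Genus zero and one}

In genus zero the empty set is determining.

For $\QQ_1(d,-1^d)$ and $\QQ_1(d,1,-1^{d+1})$, take $J=\{(1,1)\}$, where $p_1$ is the zero of order $d$. On a fiber with at most one node, a nonzero form vanishes at no marked point of the component of arithmetic genus one. This component contains $p_1$: if the fiber is reducible, the orders on it add up to $2$ by \eqref{sum}, which is impossible without $p_1$. So $J$ is determining by Lemma~\ref{node}.

\subsection{Irregular components}

\begin{proposition}
Let $\QQ$ be a component in Table~\ref{irr}, and let $p_1$ be the zero of largest order. Let $J$ be obtained from $\{(j,k)\in I\mid k\leq m_j\}$ by replacing $(1,m_1)$ with $(1,m_1+1)$. Then $J$ is determining.
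\end{proposition}

\begin{proof}
By semicontinuity, $V\neq0$ on every fiber. For any nonzero $\alpha\in V$, the poles of $t$ are bounded by $M$. If $\ord_{p_1}\alpha>m_1$, they are bounded by the effective divisor $M-2p_1$ of degree $g-2$. Lemma~\ref{poles} excludes this: for $g=3$ there would be at most one pole, and the signatures $(12)$ and $(9,3)$ allow neither configuration of two poles. Therefore
\begin{equation}\label{exact}
\ord_{p_1}\alpha=m_1\quad\text{and}\quad\ord_{p_1}t=-m_1\qquad\text{for all nonzero }\alpha\in V.
\end{equation}

Fix one such $t$, and let $J$ kill a form $\gamma$. Then $\gamma$ vanishes on $M-p_1$, so $t\gamma$ has at most a simple pole at $p_1$ and no other pole. By (R) it has none, so $\gamma\in V$. Since also $c_{1,m_1+1}(\gamma)=0$, we get $\ord_{p_1}\gamma>m_1$. By \eqref{exact}, $\gamma=0$.
\end{proof}

For the four rows of Table~\ref{irr}, the values of $k$ with $(1,k)\in J$ are $\{1,2,4\}$, $\{1,3\}$, $\{1,2,3,5\}$ and $\{1,2,4\}$. A zero of order three contributes $k=1$. Proposition~\ref{split} now gives the entries of the table and proves Theorem~\ref{main}~(2).

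\subsection{Genus two to four}

Table~\ref{list} lists the remaining non-hyperelliptic components of \cite{CM2} treated in \cite{CY1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|p{11cm}|}
\hline
(a) & $g=2$ & $(7,-1^3)$, $(5,-1)$, $(5,1,-1^2)$, $(4,3,-1^3)$, $(4,2,-1^2)$, $(4,1,-1)$, $(3,2,-1)$, $(3,2,1,-1^2)$, $(3,1,1,-1)$, $(2,2,1,-1)$\\
 & $g=3$ & $(8)$, $(8,1,-1)$, $(7,3,-1^2)$, $(7,2,-1)$, $(7,1)$, $(5,4,-1)$, $(5,3)$, $(5,3,1,-1)$, $(5,2,1)$, $(4,4)$, $(4,3,2,-1)$, $(4,3,1)$, $(4,2,2)$, $(3,2,2,1)$\\
 & $g=4$ & $(8,4)$, $(7,5)$, $(7,3,2)$, $(5,4,3)$\\ \hline
(b) & $g=4$ & $(13,-1)$, $(11,1)$, $(8,3,1)$\\ \hline
(c) & non-hyp & $(6,-1^2)$, $(3,3,-1^2)$, $(10,-1^2)$, $(6,2)$, $(3,3,2)$, $(10,2)$, $(6,1,1)$, $(3,3,1,1)$\\ \hline
(d) & regular & $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$\\ \hline
\end{tabular}
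\caption{The components of Theorem~\ref{main} (1) in genus two to four}\label{list}
\end{table}

An index $(j,k)$ has weight at most $2/3$ exactly when $k\leq m_j$, with equality exactly when $d_j=3k-2$. Adding up the $m_j$ shows that every signature in the table satisfies
$$\deg M=g,\qquad\text{or}\qquad \deg M=g+1\ \text{ and some }d_j\equiv1\!\!\pmod 3 .$$
Let $J$ be the set of indices of weight at most $2/3$, with one index of weight exactly $2/3$ omitted in the second case. Then $J$ consists of $g$ indices of smallest weight, so the next proposition completes the proof of Theorem~\ref{main}~(1).

\begin{proposition}
For every component in Table~\ref{list}, the set $J$ is determining.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{node}, $J$ kills a form $\alpha\neq0$ on a fiber with at most one node. The only possible pole of $\alpha^3/q$ is at the point of the omitted index, where its order is at least $3(m_j-1)-(3m_j-2)=-1$. By (R) there is no pole, so $\alpha\in V$. The pole order of $t$ at $p_j$ is therefore at most $\max(0,d_j-2m_j)$:
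$$\begin{array}{c|c|c|c|c}
d_j & -1,\,1,\,2,\,4 & 3,\,5,\,7 & 6,\,8,\,10 & 11,\,13\\ \hline
\text{bound} & 0&1&2&3
\end{array}$$

\emph{Row (a).} The poles of $t$ are bounded by a divisor of degree at most one, or by $2p_j$ with $d_j=8$, or by $p_i+p_j$ with $d_i\neq d_j$. This contradicts Lemma~\ref{poles}.

\smallskip
\emph{Row (b).} Here $t$ has at most three poles, and Lemma~\ref{poles} excludes fewer. So $\ord_{p_j}\alpha=m_j$ whenever $d_j\geq3$. For $(13,-1)$, the only pole of $t^2\alpha$ is at $p_1$, where its order is $-6+5=-1$, contrary to (R). For $(11,1)$ and $(8,3,1)$, no partial sum of the $d_j$ is $2$ modulo $4$, so $Y$ is irreducible by \eqref{sum}. As $\deg M=5$, the divisor of $\alpha$ is $M+p$ for a single point $p$. This point is not a node, since a zero there counts at least twice, and it is not a $p_j$ with $d_j\geq 3$. Then $q/\alpha$ has a simple pole at $p$ and no other pole, contrary to (R).

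\smallskip
\emph{Row (c).} The signature consists of a first part $(6)$, $(10)$ or $(3,3)$ and a second part $(2)$, $(1,1)$ or $(-1,-1)$. By Lemma~\ref{poles}, $t$ has exactly two poles, and they occupy the points of the first part. We construct an involution $\iota$ of $Y$ that preserves $q$ and has quotient of arithmetic genus zero.

If $Y$ is irreducible, let $\iota$ be the involution of its normalization defined by the degree two map $t$. It exchanges the branches of the node, if there is one, because $t$ has the same value on both. The invariant form $\alpha+\iota^*\alpha$ then has no poles, so it descends to $\mathbb P^1$ and is zero. Thus $\iota$ preserves $q=\alpha^2/t$.

If $Y=Y_1\cup Y_2$, then $\alpha$ is holomorphic on each component. We may assume that it is nonzero on $Y_1$, and replace it by zero on $Y_2$. The first part of the signature then lies on $Y_1$, and by \eqref{sum} the second lies on $Y_2$. On $Y_1$ the map $t$ defines $\iota$ as before, and $\iota$ fixes the node because $t$ has a double zero there. On $Y_2$, which has genus one or zero, $q$ is a multiple of $(\wp(u)-c)\,du^2$ or of $du^2/(u^2-1)$, with the node at $u=0$ or $u=\infty$ respectively. There we let $\iota$ be $u\mapsto-u$.

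If $Y$ has a node, choose coordinates $x,y$ on its branches in which $q$ is $\lambda(dx/x)^2$ and $\lambda(dy/y)^2$. They are unique up to scale, so we may assume that $\iota$ is $(x,y)\mapsto(y,x)$ or $(x,y)\mapsto(-x,-y)$. Both maps preserve the plumbing $xy=s$, and the genus of the quotient is constant in this family. By (F1) we obtain in every case a point of $\QQ$ whose differential is invariant under a hyperelliptic involution. An invariant differential has even order at the fixed points, so each pair of equal odd singularities is exchanged. Each even singularity is fixed, being the only one of its order. This point therefore lies in the hyperelliptic component (see Section~\ref{sec:hyp}), a contradiction.

\smallskip
\emph{Row (d).} By definition $V=0$ on the smooth fibers. By Lemma~\ref{cubic}, $V=0$ on all fibers, which contradicts $\alpha\neq0$.
\end{proof}

\section{Hyperelliptic strata}\label{sec:hyp}

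The three series of hyperelliptic components in \cite{La} have a common description. Take a differential in $\QQ_0(e_1,e_2,-1^{e_1+e_2+4})$ with $e_1,e_2\geq-1$. Pull it back to the double cover branched at the last $e_1+e_2+4$ poles and at those of the first two points for which $e_j$ is even. Let $\iota$ be the covering involution. An odd $e_j$ gives two singularities of order $e_j$, exchanged by $\iota$. An even $e_j$ gives one singularity of order $2e_j+2$, fixed by $\iota$.

\begin{proposition}
Let $J$ consist of all indices at one point of each exchanged pair, and the indices with $k$ odd at each fixed singularity. Then $J$ is determining.
\end{proposition}

\begin{proof}
By Riemann--Hurwitz, $|J|=\lfloor(e_1+2)/2\rfloor+\lfloor(e_2+2)/2\rfloor=g$. On a smooth fiber, $\iota$ preserves $q$, acts by $-1$ on forms, and sends a standard coordinate $z$ at a fixed singularity to $-z$. By uniqueness of stable limits $\iota$ extends to every fiber, and these properties persist by continuity.

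Suppose that $J$ kills a form $\alpha\neq0$. Since $\iota^*\alpha=-\alpha$, the form has the same order at both points of an exchanged pair, and its coefficients with $k$ even vanish at a fixed singularity. So all of $I$ kills $\alpha$. This means that $\ord_{p_j}\alpha\geq k_j\geq d_j/2$ for all $j$. Then $t$ has no pole, contrary to Lemma~\ref{poles}.
\end{proof}

For odd $e_j$, the weights $2l/(e_j+2)$ with $0<2l\leq e_j+1$ occur once in $J$ and once in $I\setminus J$. For even $e_j$, the weights are $k/(e_j+2)$ with $0<k\leq e_j+1$; those with $k$ odd belong to $J$, and those with $k$ even to $I\setminus J$. Proposition~\ref{split} now gives Theorem~\ref{main}~(3), and the proof of Theorem~\ref{main} is complete.

\end{document}
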